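\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\bC{\mathbb C}
\def\bP{\mathbb P}
\def\bI{\mathbf I}
\def\bv{\mathbf v}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fu{\mathfrak u}
\def\sfa{\mathsf a}
\def\sfb{\mathsf b}
\def\sfp{\mathsf p}
\def\sfq{\mathsf q}
\def\tti{\mathtt i}
\def\ttj{\mathtt j}
\def\ttJ{\mathtt J}
\def\tGr{\mathrm{Gr}}
\def\tad{\mathrm{ad}}
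\def\tht{\mathrm{ht}}
\def\td{\mathrm d}
\def\op{\oplus}
\def\tw{{\textstyle\bigwedge}}
\def\half{\tfrac12}

\begin{document}

\title[A short proof of Schur rigidity]{A short proof of Schur rigidity in compact Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robles and The gave a list of Schubert varieties $X_w$ in the compact Hermitian symmetric spaces, and proved that an irreducible subvariety homologous to a multiple of one of them is a translate of it. We give a short proof of this theorem, and of its local form. The listed varieties satisfy a single condition on the Dynkin diagram, and we derive rigidity from that condition in all types at once.

There are two ingredients: (i) a torus contraction, which reduces the problem to a linear system of differential equations; and (ii) the complete reducibility of the solution space under the Levi factor of the stabilizer of $X_w$.
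\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $X=G/P$ be an irreducible compact Hermitian symmetric space (CHSS). The classes of the Schubert varieties $X_w$ form a basis of $H_*(X,\mathbb Z)$. Which other subvarieties represent these classes, or their multiples? The question goes back to Borel and Haefliger \cite{BH}, and the answer depends on $w$. Every curve in $\bP^n$ is homologous to a multiple of a line. By contrast, the singular variety
$$
  \{E\in\tGr(4,8) \ | \ \dim(E\cap\bC^4)\ge2\}
$$
and its translates are the only irreducible representatives of any multiple of its class. A Schubert variety with this property is called \emph{Schur rigid}. A singular Schur rigid variety is not homologous to any smooth subvariety.

All varieties below are irreducible, and all manifolds are complex and connected.

\subsection{History}

Walters \cite{Wa} and Bryant \cite{Br} showed that the subvarieties homologous to a multiple of $X_w$ are the solutions of a first-order differential system, the \emph{Schur system} $\cR_w$, and they established the first cases of rigidity. Hong brought Lie algebra cohomology to the problem. She treated the smooth Schubert varieties in every CHSS \cite{Ho2}, and many singular ones in Grassmannians \cite{Ho1}. The general result is the following.

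\begin{theorem*}[Robles--The {\cite[Theorem 8.1]{RT}}]
The Schubert varieties listed in \cite[Theorem 6.1]{RT} are Schur rigid.
\end{theorem*}

\noindent The list is recalled in Section \ref{S:RR}. Robles \cite{Ro} later proved that no other proper Schubert variety is Schur rigid; see also \cite{CR}.

The proof in \cite{RT} has two halves. The first shows that an auxiliary system, the Schubert system, is rigid. It uses a structure theorem for the tangent spaces of Schubert varieties, moving frames, a Laplacian modeled on Kostant's \cite{Ko}, and two inductions. The second shows, one type at a time, that the Schubert and Schur systems coincide. Both halves rely on a computer for $E_6$ and $E_7$.

Subsequent work has concentrated on other ambient spaces. Hong and Mok \cite{HM} treat smooth Schubert varieties in Picard number one, and Ding and Li \cite{DL} treat those of subdiagram type in higher Picard number. Liu, Sheshmani and Yau \cite{LSY} use projective geometry to study flag varieties of types $A$, $B$ and $D$. We know of no earlier second proof of the full theorem.

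\subsection{Strategy}

The element $w$ labels each node of the Dynkin diagram with $1$, $0$ or $-1$. We call $w$ \emph{separated} if no edge joins a $1$ to a $-1$, and we prove that $\cR_w$ is rigid for all such $w$.

In the standard affine chart $X_w$ is a linear subspace. After a translation, a solution of $\cR_w$ is locally a graph over this subspace, and a one-parameter subgroup contracts the graph onto it. The leading term of the contraction solves the linearization of $\cR_w$. If every solution of the linearization comes from the Lie algebra $\fg$ of $G$, then leading terms can be removed one after another until nothing is left.

So the problem is to determine the space $\cS$ of polynomial solutions of the linearization. The main point is that the whole stabilizer of $X_w$ acts infinitesimally on $\cS$, and that for separated $w$ its Levi factor acts completely reducibly. A solution not coming from $\fg$ may then be taken to be a highest weight vector, and a computation with a single $\mathfrak{sl}_2$ rules it out.

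Several of the devices are borrowed. Removing leading terms is the classical method of normal forms, and degeneration to a Schubert variety under the group action is a standard step in rigidity arguments (see \cite[\S2.2]{DL}). Testing the Schur system on highest weight vectors goes back to Bryant and Hong; compare Lemma \ref{L:missing} with \cite[\S7]{RT}. Complete reducibility comes from the usual finite-dimensionality criterion for highest weight modules \cite[\S21]{Hu}.

\subsection{Contents}

Section \ref{S:CHSS} contains the definitions. The linearized system is solved in Section \ref{S:lin}, and the rigidity of $\cR_w$ for separated $w$ (Theorem \ref{T:rigid}) is deduced in Section \ref{S:rigid}. These sections make no case distinctions by type, and use only textbook Lie theory. In Section \ref{S:RR} we read off the labels of the varieties in the list and find that they are separated. This gives the theorem of Robles and The (Theorem \ref{T:RR}). From \cite{RT} we take only notation and the list itself.

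\setcounter{tocdepth}{1}
\tableofcontents

\section{Compact Hermitian symmetric spaces}\label{S:CHSS}

\subsection{Notation}

Let $G$ be a complex simple group, which we may take to be adjoint. Fix a Cartan subalgebra $\fh\subset\fg$ and positive roots $\Delta^+\subset\Delta$, with simple roots $\a_1,\ldots,\a_n$ numbered as in Bourbaki. Let $Z_1,\ldots,Z_n\in\fh$ be the dual basis, $W$ the Weyl group, and $(\cdot,\cdot)$ the Killing form. We write $\Delta(\mathfrak s)$ for the set of roots of an $\fh$--stable subspace $\mathfrak s\subset\fg$.

A CHSS is given by a node $\tti$ for which the eigenspace decomposition of $Z:=Z_\tti$ has the form
$$
  \fg \ = \ \fg_{-1}\op\fg_0\op\fg_1 \,.
$$
Then $X=G/P$ with $\fp=\fg_0\op\fg_1$. Let $o\in X$ be the base point. The map $z\mapsto\exp(z)\cdot o$ identifies $\fg_{-1}$ with an open subset of $X$, which we call \emph{the chart}. In the chart $\exp(\fg_{-1})$ acts by translations, and the connected group $G_0$ with Lie algebra $\fg_0$ acts linearly.

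\subsection{Schubert varieties}

The Schubert varieties are indexed by the set $W^\fp$ of those $w\in W$ with $\Delta^+(\fg_0)\subset w\Delta^+$. Fix $w\in W^\fp$, and put $\Delta(w)=w\Delta^-\cap\Delta^+\subset\Delta(\fg_1)$. Then $\fg_{-1}=\fn_w\op\fn_w^\perp$, where
$$
  \fn_w \ = \bigoplus_{\a\in\Delta(w)}\fg_{-\a}\,,\qquad
  \fn_w^\perp \ = \bigoplus_{\a\in\Delta(\fg_1)\setminus\Delta(w)}\fg_{-\a}\,.
$$
Up to translation by $G$, the Schubert variety $X_w$ is the closure in $X$ of the linear subspace $\fn_w$ of the chart. Set $d=\dim\fn_w$.

We shall work with the positive system $w\Delta^+$, whose elements we call \emph{$w$--positive}. Its simple roots are $\b_k:=w\a_k$, and the height $\tht$ always refers to them. Observe that
\begin{equation}\label{E:signs}
  \hbox{\emph{the roots of $\fn_w$ are $w$--positive, and those of $\fn_w^\perp$ are $w$--negative.}}
\end{equation}
The two positive systems agree on $\fg_0$. Let $e_k\in\fg_{\b_k}$, $f_k\in\fg_{-\b_k}$ and $h_k=[e_k,f_k]$ be Chevalley generators, and let $\fm$ be the subalgebra generated by the $e_k$. It contains $\fn_w$.

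\begin{definition}\label{D:sep}
The \emph{label} of the node $k$ is $\b_k(Z)\in\{1,0,-1\}$. Let $K_+$, $K_0$ and $K_-$ be the sets of nodes with label $1$, $0$ and $-1$. We say that $w$ (or $X_w$) is \emph{separated} if no node of $K_+$ is adjacent to a node of $K_-$.
\end{definition}

\begin{example*}
For $\bP^k\subset\bP^n$ with $0<k<n$ we have $K_-=\{k\}$ and $K_+=\{k+1\}$, so $\bP^k$ is not separated.
\end{example*}

\subsection{The Schur system}

Let $\bv_w$ span $\tw^d\fn_w$. By \eqref{E:signs}, $\bv_w$ is a highest weight vector for $\fg_0$. It therefore generates an irreducible $\fg_0$--module $\bI_w\subset\tw^d\fg_{-1}$. The \emph{Schur system} $\cR_w\subset\tGr(d,TX)$ is the $G$--invariant bundle whose fibre at $o$ is $R_w=\tGr(d,\fg_{-1})\cap\bP\bI_w$. An \emph{integral manifold} is a $d$--dimensional submanifold $M\subset X$ whose tangent spaces belong to $\cR_w$. Since $G$ contains the translations, in the chart this says
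\begin{equation}\label{E:schur}
  \tw^d\,T_zM \ \subset \ \bI_w \qquad\hbox{for all } z\in M\cap\fg_{-1}\,.
\end{equation}
An \emph{integral variety} is a subvariety whose smooth locus is an integral manifold.

The system $\cR_w$ is \emph{rigid} if each integral manifold lies in some translate $g\cdot X_w$. The variety $X_w$ is \emph{Schur rigid} if each integral variety equals some $g\cdot X_w$. The first property implies the second, because the smooth locus of a variety is connected and dense.

These are the definitions of \cite{RT}. They agree with the homological description in the introduction by the theorem of Walters and Bryant \cite{Wa}, \cite[\S2.8.1]{Br}: \emph{a subvariety $Y$ is an integral variety of $\cR_w$ if and only if $[Y]$ is a positive multiple of $[X_w]$.} We make no other use of that theorem.

\section{The linearized Schur system}\label{S:lin}

\subsection{Normal fields}

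An element $y=y_{-1}+y_0+y_1$ of $\fg$ generates a flow on $X$. In the chart its velocity is the polynomial vector field
$$
  \hat y(z) \ = \ y_{-1}+[y_0,z]+\half[z,[z,y_1]]\,.
$$
In particular,
\begin{equation}\label{E:dy}
  \td\hat y_z \ = \ \tad(y_0+[y_1,z]) \ \in \ \tad(\fg_0)\,.
\end{equation}
The algebra $\fg$ acts on polynomial vector fields by $y.V=\td\hat y(V)-\td V(\hat y)$, and $y\mapsto\hat y$ is a map of $\fg$--modules.

Let $\Gamma$ be the space of polynomial maps $\fn_w\to\fn_w^\perp$. A polynomial vector field determines an element of $\Gamma$, its normal component along $\fn_w$. This identifies $\Gamma$ with the quotient of all polynomial vector fields by those tangent to $\fn_w$. Let
$$
  \eta:\fg\to\Gamma
$$
send $y$ to the normal component of $\hat y$, and put $\fq=\ker\eta$. The bracket of two fields tangent to $\fn_w$ is again tangent. So $\fq$ is a subalgebra, $\Gamma$ is a $\fq$--module, and $\eta$ is a map of $\fq$--modules. Note that $\eta(\fn_w^\perp)$ is the space of constant maps.

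Clearly $\fh\subset\fq$, and the monomials form a weight basis of $\Gamma$. By \eqref{E:signs}, a monomial of degree $m$ has weight $-\mu$, where
\begin{equation}\label{E:wt}
  \mu \ = \ \nu+\tau_1+\cdots+\tau_m
\end{equation}
is a sum of $w$--positive roots with $\nu(Z)=1$ and $\tau_1(Z)=\cdots=\tau_m(Z)=-1$. Thus the weight spaces are finite-dimensional, and $Z$ acts in degree $m$ by the scalar $m-1$.

By \eqref{E:wt} no $w$--positive root is a weight of $\Gamma$, so $\fm\subset\fq$. For the same reason $f_k\in\fq$ when $k\notin K_+$. On the other hand, for $j\in K_+$ the constant $\eta(f_j)$ is nonzero, and it spans the weight space $\Gamma_{-\b_j}$. Hence $\fq$ is a parabolic subalgebra, whose Levi factor $\fl$ is generated by $\fh$ and the $e_k,f_k$ with $k\notin K_+$. Let $\fu$ be the sum of the root spaces not contained in $\fq$. It is an $\fl$--module, its roots are $w$--negative, and
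\begin{equation}\label{E:u}
  \eta:\fu\to\eta(\fg) \quad\hbox{is an isomorphism of $\fl$--modules.}
\end{equation}

\begin{lemma}\label{L:inv}
An element of $\Gamma$ that is killed by every $e_k$ is a linear combination of the constants $\eta(f_j)$, $j\in K_+$.
\end{lemma}

\begin{proof}
We may assume that the element is a nonzero weight vector. It is killed by $\fm$. The subspace $\fn_w\subset\fm$ acts by partial derivatives, so the element is a constant, lying in some root space $\fg_{-\nu}\subset\fn_w^\perp$. Suppose that $\nu=\nu'+\nu''$ is a sum of two $w$--positive roots. Since $\nu(Z)=1$, we may assume $\nu'(Z)=0$ and $\nu''(Z)=1$. Then $\fg_{\nu'}\subset\fm$ carries $\fg_{-\nu}$ onto $\fg_{-\nu''}\subset\fn_w^\perp$, a contradiction. So $\nu=\b_j$ for some $j\in K_+$.
\end{proof}

\subsection{Definition}

Endomorphisms of $\fg_{-1}$ act on $\tw^d\fg_{-1}$ as derivations. Regard a linear map $\fn_w\to\fn_w^\perp$ as an endomorphism that vanishes on $\fn_w^\perp$. The solution space of the \emph{linearized Schur system} is
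$$
  \cS \ := \ \{F\in\Gamma \ | \ \td F_t\,.\,\bv_w\in\bI_w \hbox{ for all } t\in\fn_w\}\,.
$$

\begin{lemma}\label{L:S}
The space $\cS$ is a $\fq$--submodule of $\Gamma$ containing $\eta(\fg)$.
\end{lemma}

\begin{proof}
Let $V$ be a vector field with normal component $F$, and let $t\in\fn_w$. Then $\td V_t.\bv_w\equiv\td F_t.\bv_w$ modulo $\bC\bv_w$, so membership in $\cS$ may be tested on $V$. Thus \eqref{E:dy} gives $\eta(\fg)\subset\cS$.

Now let $F\in\cS$ and $y\in\fq$. Writing $\partial$ for the directional derivative, we have
$$
  \td(y.V) \ = \ \partial_V(\td\hat y)\,-\,\partial_{\hat y}(\td V)\,+\,[\td\hat y,\td V]\,.
$$
At $t\in\fn_w$ each of the three terms sends $\bv_w$ into $\bI_w$. The first does because it lies in $\tad(\fg_0)$. The second does because $\hat y$ is tangent to $\fn_w$, and $\td V.\bv_w\in\bI_w$ at all points of $\fn_w$. The third does because $\td\hat y_t$ preserves both $\bI_w$ and the line $\bC\bv_w$.
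\end{proof}

\begin{lemma}\label{L:missing}
Assume that $w$ is separated, and let $j\in K_+$.
\begin{enumerate}
\item[(a)] If $k\in K_0$, then $-\b_j-4\b_k$ is not a weight of $\cS$.
\item[(b)] If $k\in K_-$, then $-\b_j-\b_k$ is not a weight of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This weight takes the value $-1$ on $Z$, so a vector of this weight is constant. The weights of constants are roots, and $\b_j+4\b_k$ is not a root.

(b) A nonzero $F\in\Gamma$ of this weight is a nonzero linear map. So $\td F.\bv_w$ is nonzero, and its weight is that of $\bv_w$ minus $\b_j+\b_k$. If it belonged to $\bI_w$, then $\b_j+\b_k$ would be a sum of positive roots of $\fg_0$. But $\b_j+\b_k$ is not a root, since $j$ and $k$ are not adjacent. So its only expression as a sum of $w$--positive roots is the evident one, and $\b_j$ is not a root of $\fg_0$.
\end{proof}

\subsection{Complete reducibility}

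\begin{proposition}\label{P:ss}
If $w$ is separated, then $\cS$ is a direct sum of finite-dimensional irreducible $\fl$--modules.
\end{proposition}

\begin{proof}
Let $\cS^\vee$ be the direct sum of the duals of the weight spaces of $\cS$. It is a $\fq$--module. Since the weight spaces are finite-dimensional, it is enough to prove the assertion for $\cS^\vee$.

For $j\in K_+$, let $\xi_j\in\cS^\vee$ be the vector of weight $\b_j$ dual to $\eta(f_j)$. These vectors generate $\cS^\vee$ as a $\fq$--module. Otherwise the submodule they generate would have a nonzero annihilator in $\cS$. In that annihilator, choose a nonzero vector of weight $-\mu$ with $\tht\,\mu$ minimal. It is killed by every $e_k$ and annihilated by every $\xi_j$, contrary to Lemma \ref{L:inv}.

Let $k\notin K_+$. Then $f_k.\xi_j=0$ by \eqref{E:wt}, and $e_k^4.\xi_j=0$ by Lemma \ref{L:missing}. A lowest weight vector that is killed by a power of each simple raising operator generates a finite-dimensional module \cite[\S\S21.2, 21.4]{Hu}. So the $\xi_j$ generate a finite-dimensional $\fl$--module $L$.

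The action map $U(\fq)\otimes L\to\cS^\vee$ is surjective. It is $\fl$--equivariant for the adjoint action on the enveloping algebra $U(\fq)$, which is a union of finite-dimensional $\fl$--modules. Hence $\cS^\vee$ is a sum of finite-dimensional $\fl$--modules. As $\fh$ acts diagonally, Weyl's theorem finishes the proof.
\end{proof}

\subsection{Infinitesimal rigidity}

\begin{proposition}\label{P:lin}
If $w$ is separated, then $\cS=\eta(\fg)$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:ss} there is an $\fl$--module decomposition $\cS=\eta(\fg)\op\cS'$. Suppose that $\cS'\ne0$, and choose $0\ne F\in\cS'$ of weight $-\mu$ with $\tht\,\mu$ minimal. Since $\eta(\fg)$ contains the constants, $F$ is homogeneous of some degree $m\ge1$.

By minimality, $e_k.F\in\eta(\fg)$ for all $k$. If $k\notin K_+$, then also $e_k.F\in\cS'$, so $e_k.F=0$. Thus $F$ is a highest weight vector in a finite-dimensional $\fl$--module, and $(\mu,\b_k)\le0$ for all $k\notin K_+$. But $\mu$ is a nonnegative combination of the $\b_k$, and $(\mu,\mu)>0$. So we may fix
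$$
  j\in K_+ \quad\hbox{with}\quad \mu(h_j)>0\,.
$$
Since $e_j\in\fg_1$, we have $[e_j,\fg_1]=0$. The representation theory of $\mathfrak{sl}_2$ gives:
\begin{equation}\label{E:sl2}
\begin{array}{c}
  \hbox{\emph{the eigenvalues of $h_j$ on $\fg_1$ are nonnegative, and}}\\
  \hbox{\emph{$f_j$ kills the vectors of $\fg_1$ with eigenvalue zero.}}
\end{array}
\end{equation}

For $k\in K_+$, use \eqref{E:u} to write $e_k.F=\eta(x_k)$, where $x_k\in\fu$ has weight $\b_k-\mu$. This weight takes the value $m\ge1$ on $Z$, so $x_k\in\fg_1$. If $k\ne j$, it takes the value $\b_k(h_j)-\mu(h_j)<0$ on $h_j$, so $x_k=0$ by \eqref{E:sl2}. Writing $x=x_j$, we have shown that
\begin{equation}\label{E:ekF}
  e_j.F=\eta(x)\,,\qquad\hbox{and}\qquad e_k.F=0\quad\hbox{for all } k\ne j\,.
\end{equation}
Lemma \ref{L:inv} shows that $x\ne0$. The $h_j$--eigenvalue of $x$ is $c=2-\mu(h_j)$, which is $0$ or $1$ by \eqref{E:sl2}.

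We claim that for every node $k$
\begin{equation}\label{E:claim}
  [f_j,[e_k,x]]=0\,,\qquad\hbox{and}\qquad [e_k,x]=0\quad\hbox{if } c=0\,.
\end{equation}
There are three cases.
\begin{itemize}
\item If $k\in K_+$, then $[e_k,x]\in[\fg_1,\fg_1]=0$.
\item If $k\notin K_+$ is not adjacent to $j$, then $[e_k,x]\in\fu$ and
$$
  \eta([e_k,x]) \ = \ e_k.(e_j.F) \ = \ e_j.(e_k.F) \ = \ 0\,.
$$
So $[e_k,x]=0$ by \eqref{E:u}.
\item If $k\notin K_+$ is adjacent to $j$, then $k\in K_0$, because $w$ is separated. So $[e_k,x]$ lies in $\fg_1$, with $h_j$--eigenvalue $c+\b_k(h_j)\le c-1\le 0$. Now apply \eqref{E:sl2}.
\end{itemize}

If $c=0$, then \eqref{E:claim} makes $x$ a highest weight vector of $\fg$ for the positive system $w\Delta^+$. This is impossible, as the roots of $\fu$ are $w$--negative. So $c=1$. Put $y=[f_j,x]$. Then $[e_j,y]=[h_j,x]=x$, and $[e_k,y]=[f_j,[e_k,x]]=0$ for $k\ne j$. Comparing with \eqref{E:ekF}, we see that every $e_k$ kills $F-\eta(y)$. By Lemma \ref{L:inv}, $F\in\eta(\fg)$. This contradicts the choice of $F$.
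\end{proof}

\section{Rigidity of the Schur system}\label{S:rigid}

\begin{theorem}\label{T:rigid}
If $w$ is separated, then the Schur system $\cR_w$ is rigid. In particular, $X_w$ is Schur rigid.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Contraction}

Let $F:\fn_w\to\fn_w^\perp$ be a holomorphic germ at $0$ with $F(0)=0$. Write its Taylor series as $\sum_{r\ge1}F_r$, where the polynomial $F_r\in\Gamma$ collects the monomials of weight $-\mu$ with $\tht\,\mu=r$. The \emph{order} of $F$ is the least $r$ with $F_r\ne0$. The zero germ has infinite order.

Let $a:\bC^*\to G$ be the one-parameter subgroup of the maximal torus that acts on each root space $\fg_\b$ by $s^{-\tht\,\b}$. By \eqref{E:signs}, $a(s)$ carries the graph of $F$ to the graph of
\begin{equation}\label{E:Fs}
  F^s(t) \ := \ a(s)\,F(a(s)^{-1}t) \ = \ \sum_{r\ge1}s^rF_r(t)\,,
\end{equation}
and this is holomorphic in $(s,t)$ near $(0,0)$. Below, $O(s^k)$ denotes a holomorphic function of $(s,t)$ that is divisible by $s^k$.

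\begin{lemma}\label{L:step}
Assume that $w$ is separated. Suppose that the graph $M$ of $F$ is an integral manifold of $\cR_w$, and that $F$ has finite order $r$. Then $r$ is the height of a root. Moreover, there exists $p\in P$ such that the germ of $p\cdot M$ at $o$ is the graph of a map of order greater than $r$.
\end{lemma}

\begin{proof}
For $s\ne0$ the graph $a(s)\cdot M$ is an integral manifold. By \eqref{E:schur}, $\bI_w$ contains the Pl\"ucker vectors of its tangent spaces, which are
$$
  \tw^d(\mathrm{Id}+\td F^s_t)\,\bv_w \ = \ \bv_w\,+\,s^r\,(\td F_r)_t\,.\,\bv_w\,+\,O(s^{r+1})\,.
$$
So $(\td F_r)_t.\bv_w\in\bI_w$ for $t$ near $0$, and hence for all $t$. That is, $F_r\in\cS$.

By Proposition \ref{P:lin} and \eqref{E:u}, $F_r=\eta(y)$, where $y\in\fu$ is a nonzero sum of root vectors of height $-r$. This proves the first assertion. The component $y_{-1}$ lies in $\fn_w^\perp$ by \eqref{E:signs}, so $y_{-1}=F_r(0)=0$. Thus $y\in\fp$, and $p:=\exp(-y)$ fixes $o$.

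We have $a(s)\,p=\exp(-s^ry)\,a(s)$. In the chart, $\exp(-s^ry)$ sends $z$ to $z-s^r\hat y(z)+O(s^{r+1})$. So $a(s)\,p\cdot M$ is parametrized near $o$ by
$$
  t \ \longmapsto \ t+s^rF_r(t)-s^r\hat y(t)+O(s^{r+1})\,.
$$
The $\fn_w$--component of this map is $t+O(s)$. Its $\fn_w^\perp$--component is $O(s^{r+1})$, because $F_r=\eta(y)$. By the inverse function theorem, for small $s\neq0$ the germ of $a(s)\,p\cdot M$ is the graph of a map that is $O(s^{r+1})$. Since $a(s)$ preserves $\fn_w$ and $\fn_w^\perp$, the germ of $p\cdot M$ is a graph too. Its order exceeds $r$ by \eqref{E:Fs}.
\end{proof}

\subsection{Proof of Theorem \ref{T:rigid}}

Let $M$ be an integral manifold. After a translation, $o\in M$. The $G_0$--orbit of the line $\tw^dT_oM$ spans the irreducible module $\bI_w$. So, after a further translation by $G_0$, the Pl\"ucker coordinate of $T_oM$ along $\bv_w$ is nonzero. Then $T_oM$ is transverse to $\fn_w^\perp$, and near $o$ the manifold $M$ is the graph of a germ $F$ with $F(0)=0$.

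Apply Lemma \ref{L:step} repeatedly. The order increases at each step, and while it is finite it is at most the height of the highest root. So after finitely many steps we reach $F=0$. We have found $g\in G$ such that $X_w$ contains a nonempty open subset of $g\cdot M$. Since $M$ is connected and $X_w$ is a closed analytic subset of $X$, the identity theorem gives $g\cdot M\subset X_w$. \qed

\begin{remark*}
Take for $M$ a linear subspace $E\in R_w$ of the chart. The proof produces $p\in P$ with $p_*E=\fn_w$. So $R_w$ is a single $G_0$--orbit. This is the equality of the Schur and Schubert systems that is verified type by type in \cite[\S8]{RT}.
\end{remark*}

\section{Schur rigidity}\label{S:RR}

\begin{theorem}\label{T:RR}
Every variety $X_w$ listed in \cite[Theorem 6.1]{RT} is separated. Consequently $\cR_w$ is rigid, and $X_w$ is Schur rigid.
\end{theorem}

By Theorem \ref{T:rigid}, only the first sentence needs proof. This is a matter of translating notation, and it is done in Sections \ref{S:labels}--\ref{S:E}. (For the classical spaces, a similar translation into lengths of blocks appears in \cite[\S2]{Ro}.) First we record a consequence.

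\begin{corollary}
A Schubert variety of a CHSS, other than a point or the whole space, is Schur rigid if and only if it is separated.
\end{corollary}

\begin{proof}
Separated varieties are Schur rigid by Theorem \ref{T:rigid}. Conversely, the main theorem of \cite{Ro} states that such a Schur rigid variety appears in the list. So it is separated by Theorem \ref{T:RR}.
\end{proof}

\subsection{Computing the labels}\label{S:labels}

In the classical types, each variety in the list is specified by an integer $\sfa\ge0$ and a nonempty set of nodes $\ttJ=\{\ttj_1<\cdots<\ttj_\sfp\}$ not containing $\tti$. The variety meant is the one with
$$
  \Delta(w) \ = \ \{\a\in\Delta(\fg_1) \ | \ \a(Z_\ttJ)\le\sfa\}\,,\qquad
  Z_\ttJ \ = \ \textstyle\sum_{\ttj\in\ttJ}Z_\ttj\,.
$$
Put $H=Z_\ttJ-(\sfa+\half)Z$. Then $H$ is nonnegative on every $w$--positive root, so $w^{-1}H$ is dominant. Every root that vanishes on $H$ also vanishes on $Z$, so the stabilizer of $H$ in $W$ fixes $Z$. The label of $k$ is $\a_k(w^{-1}Z)$. Therefore:
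\begin{equation}\label{E:labels}
  \hbox{\emph{if $u\in W$ makes $uH$ dominant, then the label of $k$ is $\a_k(uZ)$.}}
\end{equation}
We use the standard coordinates on $\fh$, in which making $H$ dominant amounts to sorting its entries. A \emph{run} in a sequence is a maximal string of consecutive equal terms.

\subsection{Grassmannian $A_n/P_\tti$}

Set $\ttj_0=0$ and $\ttj_{\sfp+1}=n+1$, and let $\sfq$ be the number of elements of $\ttJ$ less than $\tti$. Cut $\{1,\ldots,n+1\}$ after each element of $\ttJ\cup\{\tti\}$, and call the resulting blocks, from left to right,
$$
  L_\sfq,\ \ldots,\ L_0,\ M_0,\ \ldots,\ M_{\sfp-\sfq}\,.
$$
Their sizes are the successive differences of $\ttj_0,\ldots,\ttj_\sfq,\tti,\ttj_{\sfq+1},\ldots,\ttj_{\sfp+1}$. Part (a) of the list consists of the four families in Table \ref{t:A}. The inequalities imposed there say that every block has at least two elements, with the possible exception of the two shown.

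\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\caption{The four families in $A_n/P_\tti$.}\label{t:A}
\begin{tabular}{|r||c|c|c|c|}
\hline
Family & $\spadesuit$ & $\heartsuit$ & $\diamondsuit$ & $\clubsuit$\\ \hline
$(\sfq,\sfp-\sfq)$ & $(\sfa+1,\sfa+1)$ & $(\sfa+1,\sfa)$ & $(\sfa,\sfa+1)$ & $(\sfa,\sfa)$\\ \hline
Exceptions & $L_{\sfa+1},\,M_{\sfa+1}$ & $L_{\sfa+1},\,L_0$ & $M_0,\,M_{\sfa+1}$ & $M_0,\,L_0$\\ \hline
\end{tabular}
\end{table}

Modulo multiples of $(1,\ldots,1)$, the entries of $Z$ are $1$ on $L_x$ and $0$ on $M_x$. Those of $H$ are $x-\sfa-\half$ on $L_x$ and $-x$ on $M_x$. In order of decreasing $H$, the blocks are
$$
  L_{\sfa+1},\ M_0,\ L_\sfa,\ M_1,\ \ldots,\ M_\sfa,\ L_0,\ M_{\sfa+1}\,,
$$
where $L_{\sfa+1}$ and $M_{\sfa+1}$ are omitted if they do not exist. So the blocks become the runs of $uZ$, and in each family the two exceptions are the first and last runs. Hence $uZ$ contains neither $1,0,1$ nor $0,1,0$ as consecutive entries. The labels are the differences of consecutive entries, so $w$ is separated.

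\subsection{Quadric hypersurface $D_n/P_1$}

Part (b) of the list has $\sfa=0$, with $\ttJ=\{n-1\}$ or $\{n\}$. Here $Z=(1,0,\ldots,0)$ and $H=(0,\half,\ldots,\half,\pm\half)$, so $uZ=(0,\ldots,0,\pm1)$. The only nonzero labels are at $n-1$ and $n$, and these nodes are not adjacent.

\subsection{Lagrangian Grassmannian $C_n/P_n$ and spinor variety $D_n/P_n$}

Cut $\{1,\ldots,n\}$ after each element of $\ttJ$, and call the blocks $B_\sfp,\ldots,B_0$ from left to right. Thus $|B_x|=\ttj_{\sfp-x+1}-\ttj_{\sfp-x}$, where $\ttj_0=0$ and $\ttj_{\sfp+1}=n$. Put $\sfb=\sfa+1$ if the type is $D$ and $n-1\in\ttJ$, and put $\sfb=\sfa$ otherwise. The varieties in parts (c) and (d) of the list satisfy one of the following:
\begin{enumerate}
\item[(i)] $\sfp=\sfb$, and every block other than $B_0$ has at least two elements;
\item[(ii)] $\sfp=\sfb+1$, and every block other than $B_{\sfb+1}$ has at least two elements.
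\end{enumerate}
(In type $D$, case (ii) requires $n-1\notin\ttJ$, which is the condition $|B_0|\ge2$.) In type $D$ the list imposes one more inequality, and in both cases it reads $|B_{\lceil\sfb/2\rceil}|\ge3$.

We have $Z=(\half,\ldots,\half)$, and the entries of $H$ on $B_x$ equal $x-\tfrac\sfb2-\tfrac14$. In order of decreasing absolute value of $H$, the blocks are
$$
  B_{\sfb+1},\ B_0,\ B_\sfb,\ B_1,\ \ldots,\ B_{\lceil\sfb/2\rceil}\,,
$$
with $B_{\sfb+1}$ omitted in case (i). The sign of $H$ alternates along this sequence. Let $u$ be a signed permutation that makes the entries of $H$ positive and weakly decreasing. In type $D$, $u$ may differ from an element of $W$ by the diagram automorphism, which does not affect Definition \ref{D:sep}. Then $uZ=\half(\varepsilon_1,\ldots,\varepsilon_n)$ with $\varepsilon_k=\pm1$, and the runs of this sequence are the blocks, in the order above. Every run but the first has length at least two, and in type $D$ the last has length at least three.

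For $k<n$ the label of $k$ is $\half(\varepsilon_k-\varepsilon_{k+1})$. As before, no two adjacent nodes among these have labels $1$ and $-1$. The only neighbor of the node $n$ is $n-1$ in type $C$, and $n-2$ in type $D$. This neighbor has label $0$, by the bound on the last run. So $w$ is separated.

\subsection{The exceptional CHSS}\label{S:E}

Part (e) of the list gives each $w$ as a product $\sigma_{k_1}\cdots\sigma_{k_d}$ of simple reflections \cite[Tables 4 and 5]{RT}. To find the labels $\a_k(w^{-1}Z)$, begin with $1$ at the node $\tti$ and $0$ elsewhere, and apply $\sigma_{k_1},\sigma_{k_2},\ldots$ in turn. The reflection $\sigma_k$ adds the label of $k$ to each neighbor of $k$, and then changes the sign of the label of $k$. (This is the familiar numbers game.) The results are in Table \ref{t:E}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\caption{Labels of the listed varieties in $E_6/P_6$ (left) and $E_7/P_7$ (right).}\label{t:E}
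\small
\begin{tabular}[t]{|r|c|c|}
\hline
$k_1\cdots k_d$ & $K_+$ & $K_-$\\ \hline
6542 & 3 & 2\\
65431 & 2 & 1\\
65432413 & 5 & 3\\
65432456 & 1 & 6\\
65432451342 & 6 & 2\\
654324561345 & 2 & 5\\ \hline
\end{tabular}
\qquad
\begin{tabular}[t]{|r|c|c|}
\hline
$k_1\cdots k_d$ & $K_+$ & $K_-$\\ \hline
76542 & 3 & 2\\
765431 & 2 & 1\\
765432413 & 5 & 3\\
7654324567 & 1 & 7\\
765432451342 & 6 & 2\\
7654324561345 & 2, 7 & 5\\
76543245671342 & 5 & 2, 7\\
765432456713456 & 2 & 6\\
76543245613452431 & 7 & 1\\
765432456713456245 & 3 & 5\\
765432456713456245342 & 1 & 2\\
7654324567134562453413 & 2 & 3\\ \hline
\end{tabular}
\end{table}

The edges of the diagram are $13$, $24$, $34$, $45$, $56$ and, for $E_7$, $67$. In no row does one of them join $K_+$ to $K_-$. The space $E_6/P_1$ is obtained from $E_6/P_6$ by the diagram automorphism. This completes the proof of Theorem \ref{T:RR}. \qed

\end{document}
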